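\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}

\newcommand{\A}{\mathcal{A}}\newcommand{\C}{\mathcal{C}}\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}\newcommand{\N}{\mathcal{N}}\newcommand{\X}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cH}{\mathcal{H}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\sS}{\mathscr{S}}
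\newcommand{\E}{\mathbb{E}}\newcommand{\F}{\mathbb{F}}\newcommand{\G}{\mathbb{G}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\oC}{\overline{\C}}\newcommand{\wC}{\widetilde{\C}_\N}
\newcommand{\Sn}{\mathscr{S}_\N}
\newcommand{\lex}{\E^{\mathrm{lex}}}\newcommand{\rex}{\E^{\mathrm{rex}}}
\newcommand{\id}{\mathsf{id}}\newcommand{\op}{\mathsf{op}}
\newcommand{\xto}{\xrightarrow}
\newcommand{\dto}[1]{\overset{#1}{\dashrightarrow}}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\md}{\mathsf{mod}}\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\cone}{\mathsf{Cone}}\DeclareMathOperator{\cocone}{\mathsf{CoCone}}

\begin{document}
\setlength{\baselineskip}{15pt}
\title[Localization: maximality and finiteness]{Localization with respect to extension-closed subcategories: maximality and finiteness}
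\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\N$ be a subcategory of an arbitrary extriangulated category $\C$, closed under extensions and retracts. We prove that there is a largest relative structure on $\C$ in which the inflations with cone in $\N$ and the deflations with cocone in $\N$ each admit a calculus of fractions modulo $\N$, and that it yields an extriangulated localization $\wC$. This contains Ogawa's localization of triangulated categories, the Serre quotient and the biresolving quotient.
For triangulated $\C$, we determine when $\wC$ is exact and when it is abelian, with no finiteness assumption on $\N$. Ogawa's criterion $\cone(\N,\N)=\C$, which he proved for functorially finite $\N$, turns out not to be necessary in general, even in the derived category of the projective line. We identify the finiteness condition which makes it so.
\end{abstract}
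\maketitle
\tableofcontents

\section*{Introduction}
The Serre quotient and the Verdier quotient are both instances of the localization of extriangulated categories due to Nakaoka, Ogawa and Sakai \cite{NOS}. Their theorem has several hypotheses, which they verified separately for biresolving and for percolating subcategories. Ogawa \cite[Thm.~A]{Oga} found that a triangulated category $\C$ can be localized at any subcategory $\N$ closed under extensions and direct summands, after the class of triangles is cut down by two conditions (Lex) and (Rex). The resulting category $\wC$ is triangulated exactly when $\N$ is thick. For \emph{functorially finite} $\N$, he also proved the equivalence of the following conditions, in which $\E_\N$ denotes the relative structure.
\begin{enumerate}
\item[(a)] $\cone(\N,\N)=\C=\cocone(\N,\N)$ in the original structure. (The two equalities are equivalent in a triangulated category.)
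\item[(b)] The extriangulated category $\wC$ is abelian.
\item[(c)] The extriangulated category $\wC$ is exact.
\item[(d)] $\N$ is a Serre subcategory with respect to $\E_\N$.
\end{enumerate}

This leaves two questions. Is there a best relative structure, defined for every extriangulated category, whose localization also covers the Serre quotient? And what becomes of the equivalence without functorial finiteness? We answer both.

\begin{mainthm}[Corollary~\ref{cor_largest}, Proposition~\ref{prop_compare}, Theorems~\ref{thm_loc}, \ref{thm_tri}, \ref{thm_exact}]\label{A}
Let $(\C,\E,\fs)$ be an extriangulated category and $\N$ a subcategory closed under extensions and retracts.
\begin{enumerate}
\item[(0)] There is a largest closed subfunctor $\E_\N\subseteq\E$ for which the inflations with cone in $\N$ and the deflations with cocone in $\N$ each give a multiplicative system in $\C/[\N]$. It is Ogawa's structure if $\C$ is triangulated. It is the whole of $\E$ if $\N$ is biresolving or is a Serre subcategory of an abelian category.
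\item[(1)] $\N$ is thick with respect to $\E_\N$. There are an extriangulated category $\wC$ and an exact functor $Q\colon(\C,\E_\N)\to\wC$ which is universal among those annihilating $\N$. The morphisms annihilated by $Q$ are those in $[\N]$.
\item[(2)] Suppose that $\N$ is generating and cogenerating, which is automatic if $\C$ is triangulated. Then $\wC$ is triangulated if and only if $\N$ is thick with respect to $\E$, if and only if it is biresolving with respect to $\E_\N$.
\item[(3)] We always have {\rm (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d)}. Moreover, {\rm (a)} is equivalent to {\rm (d)} together with the condition {\rm (Fin)} of Definition~\ref{def_fin}.
\end{enumerate}
\end{mainthm}

In a triangulated category, (Fin) follows from functorial finiteness. Since it also follows from (a), it is precisely what separates (a) from the other conditions. Our second theorem describes what happens in its absence.

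\begin{mainthm}[Theorems~\ref{thm_embed}, \ref{thm_abelian}, Corollaries~\ref{cor_length}, \ref{cor_serre}, Subsection~\ref{ssec_ex}]\label{B}
Let $\C$ be triangulated, and let $\A_\N$ be the quotient of $\md\C$ by the Serre subcategory generated by $\N$.
\begin{enumerate}
\item The additive category $\wC$ is equivalent to a full extension-closed subcategory of $\A_\N$. Condition {\rm (c)} holds if and only if $\E_\N=[\N]\cap[\N[1]]$.
\item Condition {\rm (b)} holds if and only if {\rm (d)} holds and each morphism of $\C/[\N]$ is an epimorphism followed by a monomorphism. Then $\wC\simeq\A_\N$, and $Q$ is the universal cohomological functor annihilating $\N$.
\item Condition {\rm (a)} holds if $\wC$ is an abelian length category. If $\C$ is Hom-finite Krull--Schmidt with a Serre functor and $\N$ is covariantly or contravariantly finite, then {\rm (a), (b), (c)} are equivalent.
\item None of the implications {\rm (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d)} can be reversed in general. The implication {\rm (b)$\Rightarrow$(a)} fails in $\mathsf D^b(\coh\mathbb P^1)$, and it fails for a covariantly finite subcategory of a Hom-finite Krull--Schmidt category.
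\end{enumerate}
\end{mainthm}

The counterexample on $\mathbb P^1$ is easy to state: $\N$ consists of the complexes whose cohomology is zero in degree $0$, torsion in degree $1$ and torsion-free in degree $2$.

The closest earlier work is that of Mochizuki and Ogawa \cite[Thm.~A]{MO}, who carried Ogawa's construction over to weakly idempotent complete extriangulated categories. They recover the Verdier quotient, the ideal quotient by projective-injectives and the biresolving quotient of exact categories. They also construct dg enhancements and treat the hearts of \cite{LN}. Thus, under their hypothesis, the existence of \emph{some} relative structure admitting a localization is known. The new points in Theorem~\ref{A}(0),(1) are the maximality, the removal of weak idempotent completeness, and the inclusion of Serre and percolating quotients, which (Lex) and (Rex) do not give (Example~\ref{ex_serre}). If $\N$ is generating and cogenerating, then $\E_\N$ even contains every relative structure admitting an exact functor with kernel ideal $[\N]$. In general, however, the two multiplicative systems in (0) cannot be merged into one: there need not be a largest structure for which the construction of \cite{NOS} is extriangulated (Example~\ref{ex_D4}).

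The proofs of Theorem~\ref{A}(2),(3) adapt arguments of \cite[Sect.~3, 4]{Oga}. The way we join relative structures is suggested by Enomoto's classification of them by Serre subcategories \cite{Eno}. The category $\A_\N$ comes from Krause's theory of cohomological ideals \cite{Kra}.

Section~1 collects the facts we quote. The relative structure and the localization are constructed in Section~2. Sections~3 and~4 deal with triangulated and exact localizations, and Section~5 proves Theorem~\ref{B}.

\subsection*{Notation and convention}
Categories are additive and skeletally small. Subcategories are full, additive and closed under isomorphisms. The letters $N,N',N_1,\dots$ are reserved for objects of $\N$. The ideal of morphisms factoring through $\N$ is $[\N]$. We put $\oC=\C/[\N]$, write $\overline f$ for the class of $f$, and write $f\equiv g$ if $\overline f=\overline g$. An extriangulated category is called triangulated, exact or abelian if its extriangulated structure is the standard one of such a category. In the examples, $k$ is an algebraically closed field.

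\section{Preliminary}
\subsection{Extriangulated categories}
Let $(\C,\E,\fs)$ be an extriangulated category \cite{NP}; we usually omit $\fs$. For an additive subfunctor $\F\subseteq\E$, an \emph{$\F$-triangle} $A\xto{f}B\xto{g}C\dto{\delta}$ is a conflation realizing $\delta\in\F(C,A)$. We call $f$ an \emph{$\F$-inflation}, $g$ an \emph{$\F$-deflation}, and $\delta$ their \emph{class}. Either of $f,g$ determines the triangle up to isomorphism. A morphism $c$ \emph{kills} $\delta$ if $c^*\delta=0$.

The subfunctor $\F$ is \emph{closed} if $\F$-deflations are closed under composition. This is equivalent to the same condition for inflations, and to $(\C,\F)$ being extriangulated \cite[Prop.~3.16]{HLN}.

\begin{lemma}\label{lem_basic}
For an $\E$-triangle $A\xto{f}B\xto{g}C\dto{\delta}$, the following statements and their duals hold.
\begin{enumerate}
\item $f$ is a weak kernel of $g$. A morphism kills $\delta$ if and only if it factors through $g$. The extensions killed by $g$ are those of the form $a_*\delta$, and the extensions killed by $f$ are those of the form $g^*\eta$.
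\item {\rm (Weak pullback.)} Let $c\colon C'\to C$, and let $A\xto{f'}B'\xto{g'}C'$ realize $c^*\delta$. There are $b\colon B'\to B$ with $bf'=f$ and an $\E$-triangle
\[B'\xto{\binom{-g'}{b}}C'\oplus B\xto{(c\ g)}C\dto{f'_*\delta}.\]
If $c$ is a deflation of class $\gamma$, then $b$ is a deflation of class $g^*\gamma$.
\item {\rm (ET4)} Given another $\E$-triangle $B\xto{f_1}D\xto{g_1}F\dto{\delta_1}$, there are a conflation $A\xto{f_1f}D\xto{z}E$ and an $\E$-triangle $C\xto{d}E\xto{e}F\dto{g_*\delta_1}$ with $dg=zf_1$ and $ez=g_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
See \cite[Def.~2.12, Cor.~3.12]{NP} and \cite[Prop.~1.20]{LN}. For the last sentence of (2), exchange the roles of $c$ and $g$, and compare the two conflations with deflation $(c\ g)$.
\end{proof}

In particular, $(c\ g)$ is an $\F$-deflation whenever $g$ is, and $\binom fa$ is an $\F$-inflation whenever $f$ is. An extriangulated category is exact if all inflations are monic and all deflations are epic. It is triangulated if every morphism is both an inflation and a deflation \cite[Cor.~3.18, 7.6]{NP}.

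We write $\cone(\N,\N)$ for the class of objects $C$ admitting a conflation $N'\to N\to C$, and define $\cocone(\N,\N)$ dually. A subcategory $\N$ is \emph{generating} if each $C$ admits a deflation $N\to C$, and \emph{cogenerating} if each $C$ admits an inflation $C\to N$. A subcategory closed under retracts is \emph{thick} if it has the $2$-out-of-$3$ property for conflations. A thick subcategory is \emph{biresolving} if it is generating and cogenerating. It is \emph{Serre} if it contains the end terms of every conflation whose middle term it contains.

\subsection{Localization}
A \emph{multiplicative system} is a class of morphisms which contains the identities, is closed under composition, and satisfies the Ore and cancellation conditions on both sides. A \emph{weakly extriangulated} category \cite[Sect.~2]{NOS} is extriangulated precisely when its inflations and its deflations are closed under composition.

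\begin{theorem}[{\cite[Thm.~3.5(1),(2), Lem.~3.32]{NOS}}]\label{thm_NOS}
Let $\sS$ be a class of morphisms which contains the isomorphisms and is closed under composition and finite direct sums. Let $\N$ consist of the objects $X$ such that $0\to X$ and $X\to0$ lie in $\sS$. Assume that the image $\overline\sS$ in $\oC$ contains the isomorphisms, and that:
\begin{enumerate}
\item[(MR1)] $\overline\sS$ has the $2$-out-of-$3$ property for composition;
\item[(MR2)] $\overline\sS$ is a multiplicative system;
\item[(MR3)] for $\E$-triangles $A\xto{f}B\xto{g}C\dto{\delta}$ and $A'\xto{f'}B'\xto{g'}C'\dto{\delta'}$, and morphisms $a,c$ with $a_*\delta=c^*\delta'$ and $\overline a,\overline c\in\overline\sS$, there is $\overline b\in\overline\sS$ with $bf\equiv f'a$ and $cg\equiv g'b$.
\end{enumerate}
Then $\C[\sS^{-1}]$ is weakly extriangulated, and $Q\colon\C\to\C[\sS^{-1}]$ is universal among exact functors inverting $\sS$. By construction, the inflations (resp.\ deflations) of $\C[\sS^{-1}]$ are the morphisms isomorphic to images of inflations (resp.\ deflations).
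\end{theorem}

\section{Localization with respect to extension-closed subcategories}
\emph{From now on, $(\C,\E,\fs)$ is an extriangulated category and $\N$ is a subcategory closed under extensions and retracts.}

\subsection{The largest relative structure}
For a closed subfunctor $\F\subseteq\E$, let $\cL_\F$ be the class of $\F$-inflations with cone in $\N$, and $\cR_\F$ the class of $\F$-deflations with cocone in $\N$. Let $\cL^\sharp_\F$ consist of the morphisms $s\colon X'\to X$ such that $\binom si\colon X'\to X\oplus N$ lies in $\cL_\F$ for some $i$. Define $\cR^\sharp_\F$ dually. By (ET4) and its dual, these four classes are closed under composition. Note that $\binom li=(l\oplus\id)\binom{\id}{i}$ lies in $\cL_\F$ for any $l\in\cL_\F$ and any $i$ with target in $\N$.

An \emph{$\N$-deflation} is the deflation of a conflation whose three terms lie in $\N$. These are also closed under composition. By Lemma~\ref{lem_basic}(1), an extension $\delta\in\E(N,A)$ is killed by an $\N$-deflation if and only if $\delta=x_*\eta$ for some extension $\eta$ and some $x\equiv0$.

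\begin{lemma}\label{lem_epi}
\begin{enumerate}
\item In $\oC$, the members of $\cL_\E$ are epic and those of $\cR_\E$ are monic.
\item Let $A\xto{f}B\to C\dto{\delta}$ be an $\E$-triangle. If $\delta$ is killed by the deflation of an $\F$-triangle $N'\to N\to C\dto{\eta}$, then $f\in\cR^\sharp_\F$. In particular, $\overline f$ is monic.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $l\in\cL_\E$ and $xl=vu$, where $u$ has target in $\N$. Then $x$ factors through the weak pushout of $l$ along $u$, which is an extension of two objects of $\N$. The other half is dual.

(2) We have $\delta=a_*\eta$. The dual of Lemma~\ref{lem_basic}(2) gives an $\F$-conflation $N'\to N\oplus A\xto{(b\ -f)}B$.
\end{proof}

\begin{definition}
A closed subfunctor $\F$ is \emph{left adapted} if every $\F$-triangle $A\xto{l}B\xto{g}N\dto{\delta}$ satisfies the following conditions.
\begin{enumerate}
\item[(L1)] $\overline l$ is monic.
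\item[(L2)] If $y\colon X\to N$ kills $\delta$, then there are $j\colon N_1\to N$ killing $\delta$ and $l'\colon X'\to X\oplus N_1$ in $\cL_\F$ such that $(y\ j)l'=0$.
\end{enumerate}
\emph{Right adapted} subfunctors are defined dually.
\end{definition}

The existence of $l'$ in (L2) amounts to a factorization
\begin{equation}\label{eq_mq}
(y\ j)=mq,\qquad q\colon X\oplus N_1\to N'\text{ an $\F$-deflation},\quad m\colon N'\to N.
\end{equation}

\begin{lemma}\label{lem_ms}
$\F$ is left adapted if and only if the image of $\cL^\sharp_\F$ in $\oC$ is a multiplicative system.
\end{lemma}
\begin{proof}
Since projections $X\oplus N\to X$ are invertible in $\oC$, it suffices to test the Ore and cancellation conditions on morphisms $l\in\cL_\F$. Weak pushouts give one Ore condition. By Lemma~\ref{lem_epi}(1), one cancellation condition holds and the other is equivalent to (L1). The remaining condition reads:
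\begin{equation}\label{eq_ore}
\text{for each $x\colon X\to B$ there are $s\in\cL_\F^\sharp$ and $x'$ with $xs\equiv lx'$.}
\end{equation}
The morphisms killing $\delta$ are those of the form $y=gx$. If (L2) holds with $j=gb$ and $l'=\binom si$, then $xs+bi$ factors through $l$. Conversely, \eqref{eq_ore} gives $xs+bi=lx'$ for some $i\colon X'\to N_1$ and $b\colon N_1\to B$. After enlarging $N_1$ we have $\binom si\in\cL_\F$, and (L2) holds with $j=gb$.
\end{proof}

The main result of this subsection is the following.

\begin{theorem}\label{thm_largest}
There is a largest left adapted closed subfunctor $\E^L_\N\subseteq\E$. Dually, there is a largest right adapted one $\E^R_\N$.
\end{theorem}

Let $\D_n$ be the class of composites of $n$ morphisms, each of which is a deflation for some left adapted subfunctor. Let $\G_n$ be the class of extensions killed by a member of $\D_n$, so that $\G_0=0$, and put $\G=\bigcup_n\G_n$. Every left adapted subfunctor is contained in $\G_1$. We shall show in several steps that $\G$ is left adapted.

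\begin{claim}\label{cl_closed}
$\G$ is a closed subfunctor. For $\delta\in\G_{n+1}$, there are a left adapted $\F$ and a morphism $a$ such that $a_*\delta\in\F$, and such that $j^*\delta\in\G_n$ for every $j$ killing $a_*\delta$.
\end{claim}
\begin{proof}
Given $p\in\D_n$ and a morphism $c$ with the same target, iterated weak pullbacks give $p'\in\D_n$ such that $cp'$ factors through $p$. Hence $\G_n$ is stable under pullbacks, and it is clearly stable under pushouts. If $p\in\D_n$ kills $\delta$ and $p'\in\D_{n'}$ kills $p^*\delta'$, then $pp'$ kills $\delta-\delta'$. So $\G$ is an additive subfunctor.

An $\E$-deflation is a $\G$-deflation exactly when a member of some $\D_n$ factors through it. Let $g,g'$ be composable $\G$-deflations, with $gu\in\D_n$ and $g'u'\in\D_{n'}$. Choose $p'\in\D_{n'}$ such that $up'$ factors through $g'u'$. Then $gup'\in\D_{n+n'}$ factors through $gg'$. Thus $\G$ is closed.

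Now let $\delta\in\G_{n+1}$ have deflation $g$. There are a left adapted $\F$ and an $\F$-deflation $p$ with $p^*\delta\in\G_n$. By Lemma~\ref{lem_basic}(2), $(p\ g)$ is an $\F$-deflation whose class has the form $a_*\delta$. If $j$ kills this class, then $j=pu+gv$ for some $u,v$, and $j^*\delta=u^*p^*\delta\in\G_n$.
\end{proof}

\begin{claim}\label{cl_L2}
$\G$ satisfies (L2).
\end{claim}
\begin{proof}
Let $y\colon X\to N$ kill $\delta\in\G_n$. We use induction on $n$. For $n=0$, take $j=\id_N$. For $\delta\in\G_{n+1}$, choose $\F$ and $a$ as in Claim~\ref{cl_closed}. As $y$ kills $a_*\delta$, there are $j_1\colon N_1\to N$ killing $a_*\delta$ and $l_1=\binom si\in\cL_\F$ with $ys+j_1i=0$. Then $j_1^*\delta$ lies in $\G_n$ and is killed by $i$. By induction, there are $j_2\colon N_2\to N_1$ killing $j_1^*\delta$ and $l_2=\binom{s'}{i'}\in\cL_\G$ with $is'+j_2i'=0$. The morphism $l'=(l_1\oplus\id)l_2\in\cL_\G$ has components $ss',is',i'$, and $yss'=j_1j_2i'$. Hence (L2) holds with $j=(0\ \ {-j_1j_2})$.
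\end{proof}

Condition (L1) does not pass to $\G$ so directly. We first prove a weak form of it, which will allow us to sharpen \eqref{eq_mq}.

\begin{claim}\label{cl_weak}
Let $A\xto{l}B\to N\dto{\delta}$ be a $\G$-triangle. If $\delta=x_*\eta$ with $lx\equiv0$, then $\delta$ is killed by an $\N$-deflation.
\end{claim}
\begin{proof}
This is trivial in $\G_0$. Let $\delta\in\G_{n+1}$, and choose $\F$ and $a$ as in Claim~\ref{cl_closed}. If $l_1$ is the inflation of $a_*\delta$, then $l_1a$ factors through $l$, so $l_1ax\equiv0$. By (L1) for $\F$, we get $ax\equiv0$. Hence $a_*\delta=(ax)_*\eta$ is killed by an $\N$-deflation $p$, and so $p^*\delta=x_*p^*\eta$ lies in $\G_n$. By Lemma~\ref{lem_basic}(2), its inflation $l'$ satisfies $bl'=l$ for some $b\in\cR_\E$. Lemma~\ref{lem_epi}(1) gives $l'x\equiv0$. By induction, an $\N$-deflation $p'$ kills $p^*\delta$. Then $pp'$ kills $\delta$.
\end{proof}

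\begin{claim}\label{cl_cancel}
Let $\F$ be left adapted and let $y$ kill $\delta\in\F(N,A)$. If some $\G$-deflation factors through $y$, then in \eqref{eq_mq} we may take $m$ to be an $\N$-deflation.
\end{claim}
\begin{proof}
Start with any choice of $j,m,q$. There is a $\G$-deflation of the form $mu\colon B\to N$. So we have a $\G$-triangle
\[K\xto{\kappa}N'\oplus B\xto{(m\ mu)}N\dto{\varepsilon}.\]
The endomorphism $e=\left(\begin{smallmatrix}\id&u\\0&0\end{smallmatrix}\right)$ of $N'\oplus B$ satisfies $e\equiv0$ and $(m\ mu)(\id-e)=0$. Write $\id-e=\kappa t$ and put $x=\id-t\kappa$. Then $\kappa x=e\kappa\equiv0$, and $x_*\varepsilon=\varepsilon$ because $\kappa_*\varepsilon=0$. By Claim~\ref{cl_weak}, some $\N$-deflation $p\colon N''\to N$ kills $\varepsilon$, and therefore factors through $m$.

By Lemma~\ref{lem_basic}(2), $(m\ p)$ is an $\N$-deflation. So is $(m\ 0)$, which differs from it by an automorphism of $N'\oplus N''$. Replace $j,m,q$ by $(j\ 0)$, $(m\ 0)$ and $q\oplus\id_{N''}$.
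\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_largest}]
It remains to prove (L1) for a triangle $A\xto{l}B\xto{g}N\dto{\delta}$ with $\delta\in\G_n$. For $n=0$, the morphism $l$ is a section. For $\delta\in\G_{n+1}$, choose $\F$ and $a$ as in Claim~\ref{cl_closed}. Apply Claim~\ref{cl_cancel} to $a_*\delta$ and $y=g$. We obtain $j\colon N_1\to N$ with $j^*\delta\in\G_n$ and a factorization $(g\ j)=mq$. Here $m$ is an $\N$-deflation, and $q$ is an $\F$-deflation whose inflation $l'$ lies in $\cL_\F$.

Let $l_j\colon A\to B'$ be the inflation of $j^*\delta$. It is monic in $\oC$ by induction. By Lemma~\ref{lem_basic}(2), there is a conflation $B'\xto{\kappa}B\oplus N_1\xto{(g\ j)}N$ with $\kappa l_j=\binom l0$. Thus it suffices to show that $\overline\kappa$ is monic.

The dual of (ET4), applied to $q$ and $m$, gives an inflation $t$ with $\kappa t=l'$. Its cone is the cocone of $m$, and its class is a pullback of the class of $q$. Hence $t\in\cL_\F$. Suppose that $\kappa x\equiv0$. By \eqref{eq_ore} for $\F$, we have $xs\equiv tx'$ with $s\in\cL_\F^\sharp$. Then $l'x'\equiv0$, so $x'\equiv0$ by (L1) for $\F$. As $\overline s$ is epic, $x\equiv0$. This proves the theorem with $\E^L_\N=\G$.
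\end{proof}

Next we transcribe the conditions of \cite[Prop.~2.1]{Oga}; compare \cite{MO}. Let $\lex(C,A)$ consist of the $\delta\in\E(C,A)$ satisfying:
\begin{enumerate}
\item[(Lex)] for every $x\colon N\to C$, the extension $x^*\delta$ is killed by an $\N$-deflation.
\end{enumerate}
The dual condition (Rex) defines $\rex$. For $h\colon C\to A[1]$ in a triangulated category, (Lex) says that $hx\in[\N[1]]$ for all $x\colon N\to C$, and (Rex) says that $y[1]h\in[\N]$ for all $y\colon A\to N$. These are Ogawa's conditions.

\begin{lemma}\label{lem_lex}
We have $\lex\subseteq\E^L_\N$ and $\rex\subseteq\E^R_\N$. In particular, $\E^L_\N(C,N)=\E(C,N)$ and $\E^R_\N(N,A)=\E(N,A)$.
\end{lemma}
\begin{proof}
A deflation $g$ has its class in $\lex$ exactly when, for each $x\colon N\to C$, there is an $\N$-deflation $p$ such that $xp$ factors through $g$. Since $\N$-deflations compose, $\lex$ is a closed additive subfunctor. It clearly contains $\E(C,N)$. An extension $\delta\in\lex(N,A)$ is killed by an $\N$-deflation $p$. Then (L1) follows from Lemma~\ref{lem_epi}(2), and \eqref{eq_mq} holds with $j=p$, $q=(y\ p)$ and $m=\id$. The rest is dual.
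\end{proof}

\begin{corollary}\label{cor_largest}
$\E_\N:=\E^L_\N\cap\E^R_\N$ is the largest closed subfunctor $\F$ such that $\cL^\sharp_\F$ and $\cR^\sharp_\F$ both give multiplicative systems in $\oC$. It contains every $\E(N,N')$, and $\N$ is thick in $(\C,\E_\N)$.
\end{corollary}
\begin{proof}
An intersection of closed subfunctors is closed. Whether a closed subfunctor $\F$ is left adapted depends only on the groups $\F(N,A)$. By Lemma~\ref{lem_lex}, $\E_\N(N,A)=\E_\N^L(N,A)$ and $\E_\N(N,N')=\E(N,N')$. So $\E_\N$ is left adapted, and dually it is right adapted. Maximality follows from Theorem~\ref{thm_largest} and Lemma~\ref{lem_ms}. For an $\E_\N$-conflation $A\to N'\to N$, condition (L1) gives $\id_A\equiv0$, that is, $A\in\N$. Together with the dual, this proves thickness.
\end{proof}

\subsection{A construction of the localization}
Let $\sS_\F$ be the class of finite composites of members of $\cL_\F\cup\cR_\F$, and put $\Sn=\sS_{\E_\N}$. For $u$ with target in $\N$, we have
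\[f+vu=(\id\ v)(f\oplus\id)\tbinom{\id}{u}.\]
This shows that $\sS_\F$ is stable under $\equiv$. The morphisms $\binom{\id}{u}$ are sections of a single member of $\cR_\F$, and dually for $(\id\ v)$. Hence a functor inverting $\sS_\F$ factors through $\oC$, and $\C[\sS_\F^{-1}]=\oC[\overline{\sS_\F}^{\,-1}]$. We consider the following condition on $\F$.
\begin{enumerate}
\item[(Fr)] $\overline{\sS_\F}$ is a multiplicative system whose members are monic and epic in $\oC$.
\end{enumerate}
It holds for $\E_\N$, because $\Sn$ is generated by $\cL^\sharp_{\E_\N}$ and $\cR^\sharp_{\E_\N}$, each of which has these properties.

\begin{proposition}\label{prop_weak}
Assume that $\F$ satisfies {\rm (Fr)}, and let $Q\colon\C\to\C[\sS_\F^{-1}]$ be the localization.
\begin{enumerate}
\item $Qf=0$ if and only if $f\equiv0$. Moreover, $Qf$ is monic (resp.\ epic) if and only if $\overline f$ is.
\item If $(a,b,\id)$ is a morphism of $\F$-triangles and $Qa$ is invertible, then so is $Qb$. The dual statement also holds.
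\item The conclusions of Theorem~\ref{thm_NOS} hold for $(\C,\F)$ and $\sS_\F$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) is immediate from the calculus of fractions.

(2) Let the two conflations be $A\xto{f}B\xto{g}C$ and $A'\xto{f'}B'\xto{g'}C$. First assume $a\in\sS_\F$. Then there is a morphism $(a,b_0,\id)$ between them with $b_0\in\sS_\F$. Indeed, for $a\in\cL_\F$ this is the dual of Lemma~\ref{lem_basic}(2). For $a\in\cR_\F$ with cocone $N$, it is (ET4) applied to $N\to A\xto{f}B$. The general case follows by composition. The difference $d=b-b_0$ satisfies $df=0$ and $g'd=0$, so $d=ug=f'v$ for some $u,v$. Since $g=g'b_0$, we obtain
\[Q(d)Q(b_0)^{-1}Q(d)=Q(ug'f'v)=0.\]
Hence $Qb=Qb_0+Qd$ is invertible.

In general, the calculus of fractions gives $a'$ with $a'a\in\sS_\F$. Choose a morphism of $\F$-triangles $(a',b',\id)$ starting at the second triangle. Then $Q(b'b)$ is invertible, so $Qb$ is a section and $Qb'$ is a retraction. As $Qa'$ is invertible, the same argument shows that $Qb'$ is a section. Thus $Qb'$ and $Qb$ are invertible.

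(3) Let $\sS$ be the class of all morphisms inverted by $Q$. It has the same localization as $\sS_\F$, and we apply Theorem~\ref{thm_NOS} to it. By (1), its associated subcategory is $\N$, and its members are monic and epic in $\oC$. Condition (MR1) is obvious. For $w\in\sS$ and $x$ with the same target, write $Q(w)^{-1}Q(x)=Q(x')Q(s)^{-1}$ with $s\in\sS_\F$. Then $xs\equiv wx'$. This and its dual give (MR2). For (MR3), compose morphisms of triangles $(a,b_1,\id)$ and $(\id,b_2,c)$ passing through a realization of $a_*\delta=c^*\delta'$, and use (2).
\end{proof}

\begin{theorem}\label{thm_loc}
The category $\wC:=\C[\Sn^{-1}]$ is extriangulated, and $Q\colon(\C,\E_\N)\to\wC$ is an exact functor with kernel ideal $[\N]$. Every exact functor on $(\C,\E_\N)$ which annihilates $\N$ factors through $Q$ by a unique exact functor.
\end{theorem}

The point is to compose deflations. Until the end of the proof we work in $(\C,\E_\N)$ and omit the subscripts of $\cL$ and $\cR$. Let $\mathsf{Def}^\sharp$ be the class of morphisms $f\colon X\to Y$ such that $(f\ v)\colon X\oplus N\to Y$ is a deflation for some $v$. It contains $\cR$ and is closed under composition.

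\begin{lemma}\label{lem_wic}
If a deflation factors through $e\colon E\to N$, then $(e\ 0)\colon E\oplus N_1\to N$ is a deflation for some $N_1$.
\end{lemma}
\begin{proof}
Let $ez$ be a deflation, and let $\varepsilon$ be the class of the deflation $(e\ ez)$. The morphisms killing $\varepsilon$ are those factoring through $e$. Claim~\ref{cl_cancel} with $y=e$ gives $(e\ ev)=mq$ for some $v$, where $m$ and $q$ are deflations. Finally, $(e\ ev)$ and $(e\ 0)$ differ by an automorphism.
\end{proof}

\begin{lemma}\label{lem_swap}
We have $\mathsf{Def}^\sharp\circ\Sn\subseteq\Sn\circ\mathsf{Def}^\sharp$.
\end{lemma}
\begin{proof}
It suffices to show that $yl\in\Sn\circ\mathsf{Def}^\sharp$ for $y\in\mathsf{Def}^\sharp$ and $l\in\cL$. Adding an identity of $\N$ to $l$, we may assume that $y$ is a deflation. Take conflations $A\xto{l}B\xto{g}N$ and $K\xto{\kappa}B\xto{y}C$. By (L2) applied to $g\kappa$, there are $b\colon N_1\to B$ and $l'\colon K'\to K\oplus N_1$ in $\cL$ with $(g\kappa\ \ gb)l'=0$. Replace $l,g,\kappa,y$ respectively by
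\[l\oplus\id_{N_1},\qquad (g\ 0),\qquad\begin{pmatrix}\kappa&b\\0&\id\end{pmatrix},\qquad(y\ \ {-yb}).\]
These again form two conflations, and the old $yl$ is the restriction of the new one to $A$. So we may assume that $g\kappa l'=0$ for some $l'\colon K'\to K$ in $\cL$.

By (ET4), there is a conflation $K'\xto{\kappa l'}B\xto{z}E$ such that $y=rz$ with $r\in\cR$. Since $g\kappa l'=0$, we have $g=ez$ for some $e$. Lemma~\ref{lem_wic} gives a conflation
\[C'\xto{l''}E\oplus N_2\xto{(e\ 0)}N.\]
Now $(g\ 0)=(e\ 0)(z\oplus\id)$ is a composite of deflations, and its inflation is $l\oplus\id$. The dual of (ET4) yields a deflation $y'\colon A\oplus N_2\to C'$ with $l''y'=zl\oplus\id$. Therefore $yl=(r\ 0)\,l''\circ y'\binom{\id}{0}$, where $(r\ 0)\,l''\in\Sn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_loc}]
By Proposition~\ref{prop_weak}, $\wC$ is weakly extriangulated, and $Q$ is exact with kernel ideal $[\N]$. A composite of two deflations of $\wC$ is isomorphic to $Q(y_2)\,\omega\,Q(y_1)$, where $y_1,y_2$ are deflations and $\omega$ is invertible. Writing $\omega^{-1}$ as a fraction, we get $\omega=Q(s)Q(w)^{-1}$ with $s\in\Sn$ and $Qw$ invertible. The weak pullback of $y_1$ along $w$ gives a deflation $y_1'$ with $wy_1'=y_1b$. Here $Qb$ is invertible by Proposition~\ref{prop_weak}(2). So the composite is isomorphic to $Q(y_2sy_1')$, which is a deflation by Lemma~\ref{lem_swap}. Inflations are treated dually, and hence $\wC$ is extriangulated.

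An exact functor annihilating $\N$ sends each member of $\cL$ or $\cR$ to an inflation with zero cone or a deflation with zero cocone. Thus it inverts $\Sn$, and Proposition~\ref{prop_weak}(3) gives the universality.
\end{proof}

\subsection{Comparison with known localizations}

\begin{proposition}\label{prop_compare}
\begin{enumerate}
\item Suppose that $\N$ is generating and cogenerating in $(\C,\E)$. Then $\E^L_\N=\lex$, $\E^R_\N=\rex$ and $\Sn=\cL^\sharp_{\E_\N}=\cR^\sharp_{\E_\N}$. Moreover, $\E_\N$ contains every closed subfunctor $\F$ such that some exact functor on $(\C,\F)$ has kernel ideal $[\N]$. In particular, for triangulated $\C$ we recover the localization of \cite{Oga}.
\item We have $\E_\N=\E$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\N$ is biresolving, or consists of projective-injective objects.
\item[(ii)] Every morphism $X\to N$ factors through a deflation $X\to N'$; an equality $lx=0$ with $l\in\cL_\E$ implies $x\equiv0$; and the dual conditions hold.
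\end{enumerate}
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $A\xto{l}B\xto{g}N\dto{\delta}$ be an $\E$-triangle with $\overline l$ monic. Choose a deflation $q\colon N_1\to B$ and a triangle $K\xto{\kappa}N_1\xto{gq}N\dto{\eta}$. By the axiom (ET3)$^{\op}$ of \cite{NP}, there is $a\colon K\to A$ with $la=q\kappa$ and $a_*\eta=\delta$. Then $a\equiv0$, so $\delta$ is killed by an $\N$-deflation. Hence every subfunctor satisfying (L1) is contained in $\lex$.

This applies to $\E^L_\N$. It also applies to $\F$ as in the statement, since the given functor inverts $\cL_\F$ and is faithful on $\oC$. Lemma~\ref{lem_epi}(2) now gives $\cL_{\E_\N}\subseteq\cR^\sharp_{\E_\N}$, so $\Sn=\cR^\sharp_{\E_\N}$. The remaining assertions follow by duality.

(2) If $\N$ is biresolving, the morphism $gq$ above is an $\N$-deflation for every $\delta\in\E(N,A)$. If $\N$ consists of projectives, then $\E(N,A)=0$. So $\lex=\E$ in case (i).

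In case (ii), \eqref{eq_mq} holds with $N_1=0$. For (L1), suppose that $lx\equiv0$. Then $lx$ factors through a deflation $X\to N'$, whose inflation $l'$ satisfies $lxl'=0$. Thus $xl'\equiv0$, and $x\equiv0$ by Lemma~\ref{lem_epi}(1). In both cases we conclude by duality.
\end{proof}

\begin{example}\label{ex_serre}
Case (ii) includes the two-sided admissibly percolating subcategories of exact categories treated in \cite{NOS}. In particular, for a Serre subcategory of an abelian category, $\wC$ is the Serre quotient. The structure $\lex\cap\rex$ does not have this property. Let $\C$ be the category of finite-dimensional representations of $1\to2\to3$, and let $\N=\add S_2$. As $S_2$ has no self-extensions, it is projective-injective for $\lex\cap\rex$. The corresponding localization is $\oC$, which has five indecomposables, whereas the Serre quotient has three.
\end{example}

One might hope for a largest structure among all $\F$ which satisfy (Fr) and have an extriangulated localization. Proposition~\ref{prop_compare}(1) provides it when $\N$ is generating and cogenerating. In general it does not exist.

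\begin{example}\label{ex_D4}
Let $\Lambda$ be the path algebra of type $D_4$ with three simple projectives $A_1,A_2,A_3$. Its Auslander--Reiten quiver begins with the almost split sequences
\[\alpha_i\colon A_i\to M\to B_i,\qquad M\to B_1\oplus B_2\oplus B_3\to M',\qquad\beta_i\colon B_i\to M'\to C_i.\]
Put
\[\C=\add\{A_1,A_2,M,B_1,B_2,B_3,M',C_1,C_2\},\qquad\N=\add\{A_1,B_3,C_2\}.\]
For $J\subseteq\{B_1,B_2,C_1,C_2\}$, the short exact sequences which stay exact under $\Hom(Z,-)$ for all indecomposables $Z\notin J$ form an exact structure on $\md\Lambda$. As $M,M'\notin J$, they are the direct sums of split sequences and almost split sequences ending in $J$. So this structure restricts to $\C$. We thus obtain exact structures $\F_1$ spanned by $\alpha_2,\beta_1$, and $\F_2$ spanned by $\alpha_1,\beta_2$, and $\E=\F_1+\F_2$. We have $\E(\N,\N)=0$.

The mesh relations present $\oC$ as
\[\vcenter{\xymatrix@R=4pt{&&B_1\ar[rd]^u&&\\A_2\ar[r]^a&M\ar[ru]^r\ar[rd]_v&&M'\ar[r]^c&C_1\\&&B_2\ar[ru]_l&&}}\qquad va=0,\quad ur=lv,\quad cu=0.\]
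For $\F_1$, the objects of $\N$ are projective-injective. So (Fr) holds, and the localization is the extriangulated category $\oC$ of \cite[Prop.~3.30]{NP}.

For both $\F_2$ and $\E$, the localization inverts $r$ and $l$. The result is given by a linear quiver with four vertices and radical square zero. The functor from $\oC$ to it is faithful, so $r$ and $l$ are monic and epic. Apart from weak pushouts and pullbacks, the only nontrivial Ore square needed is $ur=lv$. Hence (Fr) holds for both structures.

For $\F_2$ all conflations become split, so the localization is extriangulated. For $\E$, the inflations of the localization are, up to isomorphism, the direct sums of copies of $Qa$, copies of $Qu$ and sections. Hence the composite of inflations $Q(u)\circ Q(ra)=0\colon QA_2\to QM'$ is not an inflation. Thus $\F_1$ and $\F_2$ give extriangulated localizations, while the only subfunctor containing both does not.
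\end{example}

\section{Triangulated localizations}
The following extends \cite[Thm.~3.2]{Oga}.

\begin{theorem}\label{thm_tri}
If $\N$ is generating and cogenerating in $(\C,\E)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\wC$ is triangulated.
\item[(ii)] $\N$ is thick in $(\C,\E)$.
\item[(iii)] $\N$ is biresolving in $(\C,\E_\N)$.
\item[(iv)] $\E_\N=\E$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop_compare}(2) gives (ii)$\Rightarrow$(iv), and Corollary~\ref{cor_largest} gives (iv)$\Rightarrow$(iii).

(iii)$\Rightarrow$(ii): Let $A\xto{f}N'\to N\dto{\delta}$ be an $\E$-triangle, and choose an $\E_\N$-inflation $u\colon A\to N_1$. Then $\binom fu$ is an $\E_\N$-inflation. Its cone is the middle term of $u_*\delta\in\E(N,N_1)$, so it lies in $\N$. Thickness in $(\C,\E_\N)$ gives $A\in\N$. Cones are treated dually.

(iii)$\Rightarrow$(i): Each morphism $X\to0$ of $\wC$ is an inflation. Hence so is $\binom0\varphi\colon X\to0\oplus Y$ for every $\varphi$. Dually, every morphism is a deflation.

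(i)$\Rightarrow$(iii): Let $C\in\C$. Since $QC\to0$ is an inflation, there are an $\E_\N$-inflation $A\to N$ and an isomorphism $Q(s)^{-1}Q(a)\colon QA\to QC$, where $s\colon C\to C'$ lies in $\Sn$. The weak pushout along $a$ is an $\E_\N$-inflation $f\colon C'\to B$. Proposition~\ref{prop_weak}(2) gives $QB=0$, so $B\in\N$. By Proposition~\ref{prop_compare}(1), some $\binom si\colon C\to C'\oplus N_1$ is an $\E_\N$-inflation. Composing it with $f\oplus\id$ gives an $\E_\N$-inflation from $C$ into $\N$. The dual argument completes the proof.
\end{proof}

The hypothesis cannot be omitted. The following example is also a localization of the full structure $\E$ which falls under neither case of Proposition~\ref{prop_compare}(2).

\begin{example}
Let $P\to I\xto{\pi}S$ be the almost split sequence of $kA_2$. Let $\C\subseteq\mathsf D^b(\md kA_2)$ consist of the $X$ with $\Hom(P,X[n])=0$ for all $n\neq0$. It is extension-closed, with indecomposables $P$, $I$ and $S[n]$ for $n\in\mathbb Z$. Put $\N=\add P$. As $P$ is projective in $\C$, we have $\E^L_\N=\E$.

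The members of $\cR_\E$ are the direct sums of copies of $\pi$, copies of $P\to0$ and isomorphisms. Up to scalars, $\overline\pi$ is the only nonzero non-isomorphism between indecomposables of $\oC$. So the duals of (L1) and \eqref{eq_ore} hold, and $\E_\N=\E$. Every object of $\wC$ is a sum of objects $S[n]$, and the conflations $S[n]\to0\to S[n+1]$ show that $\wC$ is triangulated.

However, $I$ has no inflation into $\N$, because $\Hom(I,P)=0$ and $I[1]\notin\C$. Moreover, deflations onto $\N$ split, so a nonzero morphism $S[-1]\to P$ does not factor through one.
\end{example}

\section{Exact localizations}
We turn to the conditions (a)--(d) of the Introduction.

\begin{definition}\label{def_fin}
We say that $\N$ satisfies (Fin) if every $C\in\C$ admits an $\E^L_\N$-deflation $N\to C$ and an $\E^R_\N$-inflation $C\to N'$.
\end{definition}

A deflation which is a right $\N$-approximation satisfies (Lex). Thus, in a triangulated category, functorial finiteness implies (Fin).

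\begin{theorem}\label{thm_exact}
The implications {\rm (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d)} hold. Moreover, {\rm (a)} holds if and only if {\rm (d)} and {\rm (Fin)} hold.
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b): Here $\N$ is generating and cogenerating, so $\E_\N=\lex\cap\rex$. Let $A\xto{f}B\to C\dto{\delta}$ be an $\E_\N$-triangle, and choose $q\colon N\to C$ in $\cR_\E$. Some $\N$-deflation $p$ kills $q^*\delta$, and $qp\in\cR_\E$. By Lemma~\ref{lem_epi}(2), $\overline f$ is monic, hence so is $Qf$. Together with the dual, this shows that $\wC$ is exact.

An exact category in which every morphism is a deflation followed by an inflation is abelian, with its standard structure. So it suffices to factor each $Qf$ in this way. Replacing $f$ by $\binom fu$ for an $\E$-inflation $u$ into $\N$, we may assume that $f$ is an $\E$-inflation, say with cone $C$. The weak pullback along a morphism $N\to C$ in $\cR_\E$ gives $f=rl$ with $l\in\cL_\E$ and $r\in\cR_\E$. We show that $Ql$ is a deflation; dually, $Qr$ is an inflation.

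Take a conflation $A\xto{l}B'\xto{g}N$ and an $\E$-triangle $N_2\to N_1\xto{q}B'\dto{\eta}$. The class $\theta$ of the deflation $(l\ q)$ is a pushout of $\eta$. As it is killed by $l$, it is also a pullback along $g$. By Lemma~\ref{lem_lex}, the first fact gives $\theta\in\E^L_\N$ and the second gives $\theta\in\E^R_\N$. Thus $Ql\cong Q(l\ q)$ is a deflation.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(d): An $\E_\N$-conflation $A\to N\to C$ gives a short exact sequence $QA\to0\to QC$. Hence $A,C\in\N$.

(a)$\Rightarrow$(Fin): This follows from Lemma~\ref{lem_lex}.

(d) and (Fin)$\Rightarrow$(a): For $C\in\C$, take an $\E^L_\N$-conflation $C'\xto{x}N\to C$ and an $\E^R_\N$-inflation $y\colon C'\to N'$. Then $\binom xy\colon C'\to N\oplus N'$ is an inflation for both structures, and so for $\E_\N$. By (d), $C'\in\N$. Thus $C\in\cone(\N,\N)$, and dually $C\in\cocone(\N,\N)$.
\end{proof}

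\section{Relation to cohomological functors}
\emph{In this section, $\C$ is triangulated.} By Proposition~\ref{prop_compare}(1), $\E_\N$ and $\wC$ are those of \cite{Oga}. We identify $\E(C,A)$ with $\C(C,A[1])$. Clearly $[\N]\cap[\N[1]]\subseteq\E_\N$.

\subsection{The universal cohomological functor}
Let $\md\C$ be the abelian category of finitely presented contravariant functors on $\C$, and put $\widehat X=\C(-,X)$. Each $\widehat X$ is projective and injective, every object is the image of some $\widehat f$, and $X\mapsto\widehat X$ is the universal cohomological functor \cite[Ch.~5]{Nee}. Let $\cK\subseteq\md\C$ consist of the subquotients of the objects $\widehat N$. The next lemma says that $[\N]$ is a cohomological ideal in the sense of \cite[Sect.~8]{Kra}.

\begin{lemma}\label{lem_K}
$\Img\widehat f\in\cK$ if and only if $f\equiv0$. Moreover, $\cK$ is a Serre subcategory.
\end{lemma}
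\begin{proof}
Let $f\colon X\to Y$, and suppose that $\Img\widehat f$ is a quotient of $G\subseteq\widehat N$. Lift $\widehat X\to\Img\widehat f$ to $G$, and extend $G\to\widehat Y$ to $\widehat N$. This factors $f$ through $N$. The converse is clear, as is closure under subobjects and quotients.

Let $F'\subseteq F=\Img\widehat f$ with $F',F/F'\in\cK$, and embed $F/F'$ in some $\widehat Z$. The induced morphism $X\to Z$ factors through some $u\colon X\to N$. Take a triangle $W\xto{l}X\xto{u}N\to W[1]$. Then $\Img\widehat{fl}\subseteq F'$, so $fl\equiv0$. Lemma~\ref{lem_epi}(1) gives $f\equiv0$.
\end{proof}

Put $\A_\N=(\md\C)/\cK$. The canonical functor $H\colon\C\to\A_\N$ is universal among cohomological functors annihilating $\N$, and $Hf=0$ if and only if $f\equiv0$. If $\overline f$ is epic, the morphism following $f$ in a triangle lies in $[\N]$, so $Hf$ is epic. The dual holds for monomorphisms. Thus $H$ inverts $\Sn$, and $H=\widetilde HQ$ for a faithful functor $\widetilde H\colon\wC\to\A_\N$.

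\begin{theorem}\label{thm_embed}
\begin{enumerate}
\item $\widetilde H$ is fully faithful.
\item Every short exact sequence $0\to HA\xto{\alpha}E\xto{\beta}HC\to0$ in $\A_\N$ is isomorphic to the image of a conflation whose class lies in $[\N]\cap[\N[1]]$. In particular, the essential image of $\widetilde H$ is extension-closed.
\item $\wC$ is exact if and only if $\E_\N=[\N]\cap[\N[1]]$. Its exact structure is then the one induced from $\A_\N$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) A morphism $\varphi\colon HX\to HY$ is represented by some $\psi\colon F\to\widehat Y/G$, where $F\subseteq\widehat X$ and $\widehat X/F,G\in\cK$. By Lemma~\ref{lem_K}, we may enlarge $G$ so that $G=\Img\widehat v$ for some $v\colon N\to Y$. Take a triangle $N\xto{v}Y\xto{y}Z\xto{z}N[1]$. Then $\widehat Y/G$ embeds in the injective object $\widehat Z$, so $\psi$ extends to a morphism $x\colon X\to Z$ with $Hx=Hy\circ\varphi$.

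It follows that $H(zx)=0$, so $zx\in[\N]\cap[\N[1]]$. Therefore $s\in\Sn$ in a triangle $N\to X'\xto{s}X\xto{zx}N[1]$. Since $zxs=0$, we have $xs=yf$ for some $f$. As $Hy$ is monic, $\varphi=H(f)H(s)^{-1}$.

(2) Choose an epimorphism $\pi\colon HB\to E$. By (1), after changing $B$ by a member of $\Sn$, we have $\beta\pi=Hg$ for some $g$. Take a triangle $K\xto{\kappa}B\xto{g}C\xto{h}K[1]$. Since $Hg$ is epic, $h\equiv0$. The morphism $\pi\circ H\kappa$ factors through $\alpha$. After changing $A$ by a member of $\Sn$, we may write $\pi\circ H\kappa=\alpha\circ Ha$ with $a\colon K\to A$. As $\alpha$ is monic, $a\circ h[-1]\equiv0$. Hence $a_*h\in[\N]\cap[\N[1]]$, and $H$ sends a conflation $A\to B'\to C$ realizing $a_*h$ to a short exact sequence.

This sequence and the given one both receive a morphism from
\[0\to\Img H\kappa\to HB\to HC\to0\]
which is the identity on the right and is induced by $Ha$ on the left. They are therefore the same pushout.

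(3) Suppose that $\wC$ is exact, and let $A\xto{f}B\xto{g}C\dto{h}$ be an $\E_\N$-triangle. Then $\overline g$ is epic and $\overline f$ is monic, so $h\equiv0$ and $h[-1]\equiv0$. Conversely, if $\E_\N=[\N]\cap[\N[1]]$, the faithful functor $\widetilde H$ sends conflations to short exact sequences. So inflations are monic and deflations are epic. The last assertion follows from (2).
\end{proof}

\subsection{Abelian localizations}

\begin{theorem}\label{thm_abelian}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\wC$ is abelian.
\item[(ii)] $\N$ is Serre in $(\C,\E_\N)$, and every morphism of $\oC$ is an epimorphism followed by a monomorphism.
\item[(iii)] $\N$ is Serre in $(\C,\E_\N)$, and $\widetilde H$ is an equivalence.
\end{enumerate}
In this case, $Q$ is the universal cohomological functor annihilating $\N$.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii): The Serre property was shown in Theorem~\ref{thm_exact}. Given $f\colon A\to B$, factor $Qf$ through its image and clear denominators. We get $tf\equiv me$ with $t\in\Sn$, $Qe$ epic and $Qm$ monic. Since $\Sn=\cR^\sharp_{\E_\N}$, this can be written as an equality $r\binom fi=me$, where $r\in\cR_{\E_\N}$ has source $B\oplus N$. Take a weak pullback $rm'=mr'$ with $r'\in\cR_{\E_\N}$. There is $e'$ with $r'e'=e$ and $m'e'=\binom fi$. Now $Qe'$ is epic and $Qm'$ is monic. By Proposition~\ref{prop_weak}(1), so are $\overline{e'}$ and $\overline{m'}$, respectively.

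(ii)$\Rightarrow$(iii): Each object of $\A_\N$ is the image of some $Hf$. If $\overline f$ is an epimorphism to $Z$ followed by a monomorphism, this image is $HZ$. So $\widetilde H$ is dense.

(iii)$\Rightarrow$(i): The additive category $\wC$ is abelian, and every short exact sequence is a conflation by Theorem~\ref{thm_embed}(2). Conversely, let $X\xto{\alpha}Y\xto{\beta}Z$ be a conflation. Since $\beta$ is a weak cokernel of $\alpha$, the morphism $\operatorname{Coker}\alpha\to Z$ is a section. Thus $Z=\Img\beta\oplus Z'$ for some $Z'$. Composing $\beta$ with the projection shows that $0\colon Y\to Z'$ is a deflation.

In a weakly idempotent complete extriangulated category, $\gamma$ is a deflation whenever some $\gamma\gamma'$ is \cite[Prop.~2.7]{Kla}. So $0\to Z'$ is a deflation. Hence there is an $\E_\N$-deflation $N\to C$ with $QC\cong Z'$, and the Serre property forces $Z'=0$. Thus $\beta$ is epic. Dually $\alpha$ is monic, and the conflation is short exact.

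The last assertion follows from (iii).
\end{proof}

Here are two situations in which (a) is still necessary.

\begin{corollary}\label{cor_length}
If $\A_\N$ is a length category, then {\rm (a)--(d)} are equivalent. In particular, if $\wC$ is an abelian length category, then $\cone(\N,\N)=\C$.
\end{corollary}
\begin{proof}
By Theorems~\ref{thm_exact} and~\ref{thm_abelian}, it is enough to check (Fin) when $\A_\N$ is a length category. Fix $C$. The subobjects $\Img H(x[-1])$ of $H(C[-1])$, for $x\colon N\to C$, form a directed family. Choose $x$ giving its largest member, and take a triangle $N\xto{x}C\xto{h}D\to N[1]$. For each $x'\colon N'\to C$ we have $H((hx')[-1])=0$, that is, $hx'\in[\N[1]]$. So $x$ is an $\E^L_\N$-deflation. Dually, a morphism $y\colon C\to N$ with $\Ker H(y[1])$ smallest is an $\E^R_\N$-inflation.
\end{proof}

\begin{corollary}\label{cor_serre}
Let $\C$ be Hom-finite over a field and Krull--Schmidt, with a Serre functor. If $\N$ is covariantly finite or contravariantly finite, then {\rm (a), (b), (c)} are equivalent.
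\end{corollary}
\begin{proof}
By duality, let $\N$ be covariantly finite. Assume (c), and put $\X=\{X\mid\C(X,\N)=0\}$. By Wakamatsu's lemma \cite[Lem.~1.2]{BM}, a minimal left $\N$-approximation of any $C$ lies in a triangle $X\to C\to N\to X[1]$ with $X\in\X$. Consequently $\N=\{C\mid\C(\X,C)=0\}$, and (a) will follow from $\C(\X,\X[1])=0$. By Serre duality, we must show that $\tau X\in\N$ for each indecomposable $X\in\X$.

Suppose not, and take the Auslander--Reiten triangle $\tau X\to E\to X\xto{h}\tau X[1]$ \cite{RV}. Neither $X$ nor $\tau X$ lies in $\N$. Hence $hx=0$ and $y[1]h=0$ for all $x\colon N\to X$ and $y\colon\tau X\to N$, and so $h\in\E_\N$. Theorem~\ref{thm_embed}(3) gives $h\in[\N]$. Since $X\in\X$, we get $h=0$, a contradiction.
\end{proof}

We do not know whether (d) can be added to the list in Corollary~\ref{cor_serre}.

\subsection{Examples}\label{ssec_ex}
We finally show that no two of (a)--(d) are equivalent in general.

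Let $\cH$ be a hereditary abelian category with a torsion pair $(\cT,\cF)$ such that:
\begin{enumerate}
\item[(H1)] $\Ext^1(\cF,\cT)=0$, $\cF\neq0$, and $\cT$ is closed under subobjects;
\item[(H2)] a morphism $h$ in $\cF$ is zero if $\Ext^1(T,h)=0$ for all $T\in\cT$.
\end{enumerate}
In $\C=\mathsf D^b(\cH)$, put
\begin{equation}\label{eq_N}
\N=\{C\mid \mathrm H^0(C)=0,\ \mathrm H^1(C)\in\cT,\ \mathrm H^2(C)\in\cF\}.
\end{equation}

\begin{proposition}\label{prop_hered}
This subcategory is closed under extensions and retracts. It satisfies {\rm (d)} but not {\rm (a)}. Each of {\rm (b)} and {\rm (c)} is equivalent to:
\begin{enumerate}
\item[(H3)] every morphism $F\to F'[1]$ with $F,F'\in\cF$ factors through an object of $\cT$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\cP_{2n}=\cF[n]$ and $\cP_{2n+1}=\cT[n]$. Every object of $\C$ is a finite direct sum of objects of the $\cP_a$, and
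\begin{equation}\label{eq_layers}
\C(\cP_a,\cP_b)=0\quad\text{unless}\quad a\le b\le a+2.
\end{equation}
So, for each $m$, the $\cP_a$ with $a\ge m$ additively generate the aisle of a $t$-structure. Its heart is $\cH_m=\add(\cP_m\cup\cP_{m+1})$, and its cohomological functor $H_m\colon\C\to\cH_m$ annihilates all other $\cP_a$. We have
\[\N=\add\bigcup_{a\notin\{-3,-2,0,1\}}\cP_a,\qquad\N[1]=\add\bigcup_{a\notin\{-1,0,2,3\}}\cP_a.\]
Thus $\N=\Ker H_{-3}\cap\Ker H_0$ is closed under extensions and retracts.

A triangle $N'\to N\to F\to N'[1]$ with $F\in\cF$ embeds $F$ in $H_0(N'[1])\in\cT$, which forces $F=0$. So (a) fails.

Next we describe $\E_\N$. By additivity, it suffices to consider a nonzero $h\colon C\to D$ in $\E_\N$ with $C\in\cP_a$ and $D\in\cP_b$. Every $\cP_a$ other than $\cP_0$ lies in $\N$ or in $\N[1]$. So $a\ne0$ implies $h\in[\N[1]]$, either trivially or by (Lex) applied to $\id_C$. Dually, $b\neq0$ implies $h\in[\N]$. The pairs involving $0$ are as follows.
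\begin{itemize}
\item The pair $(0,0)$ does not occur. Indeed, let $x\colon T[-1]\to C$ with $T\in\cT$. By (Lex), $hx$ factors through $\N[1]$, so it vanishes by \eqref{eq_layers}. Then $h=0$ by (H2).
\item For $(0,1)$ and $(-1,0)$ we have $h\in[\N]\cap[\N[1]]$, since $\cP_1\subseteq\N[1]$ and $\cP_{-1}\subseteq\N$.
\item For $(0,2)$ and $(-2,0)$, every $H_m$ annihilates $h$ and $h[-1]$. If (H3) holds, then $h$ factors through $\cP_1$ or $\cP_{-1}$ respectively, so $h\in[\N]\cap[\N[1]]$.
\end{itemize}
In all cases, $H_{-3}$ and $H_0$ annihilate $h$ and $h[-1]$. So they send $\E_\N$-conflations to short exact sequences, and (d) follows.

Assume (H3). Then all morphisms between $\cH_{-3}$ and $\cH_0$ lie in $[\N]$. No nonzero morphism within either heart lies in $[\N]$, as one sees by applying $H_{-3}$ or $H_0$. Therefore the additive category $\oC\simeq\cH_{-3}\times\cH_0$ is abelian, and Theorem~\ref{thm_abelian} gives (b).

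Conversely, assume (c), and let $h\colon F\to F'[1]$ with $F,F'\in\cF$. It satisfies (Rex), since $F'[1]\in\N$. It satisfies (Lex), since morphisms from $\N$ to $F$ factor through $\cP_{-1}$ and $\C(\cP_{-1},\cP_2)=0$. Theorem~\ref{thm_embed}(3) gives $h\in[\N[1]]$. By \eqref{eq_layers}, $h$ factors through $\cP_1=\cT$.
\end{proof}

\begin{example}[Abelian without (a), in the presence of a Serre functor]
Let $\cH=\coh X$ for a smooth projective curve $X$ over $k$. Let $\cT$ consist of the torsion sheaves and $\cF$ of the vector bundles. Condition (H1) is standard. For a closed point $x$, the functor $\Ext^1(k(x),-)$ on $\cF$ is isomorphic to the fibre at $x$, which gives (H2).

For $n\gg0$ we have $\Ext^1(F,F'(nx))=0$. So every morphism $F\to F'[1]$ factors through the torsion sheaf $F'(nx)/F'$, and (H3) holds. Hence $\wC$ is abelian, although $\cone(\N,\N)\ne\C$. For $X=\mathbb P^1$, the category $\C$ is the bounded derived category of the Kronecker algebra.
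\end{example}

\begin{example}[Covariantly finite subcategories]
Let $\Gamma_0$ be a nonempty finite acyclic quiver. Form $\Gamma$ by attaching to each vertex $v$ countably infinitely many new vertices $i$, called leaves, each with a single arrow $i\to v$. Let $\cH$ be the category of representations of $\Gamma$ of finite total dimension over $k$. It is hereditary with enough projectives, and $\C=\mathsf D^b(\cH)$ is Hom-finite and Krull--Schmidt.

Let $\cT$ be the additive closure of the simples $S_i$ at the leaves, which are injective. Let $\cF$ consist of the representations $F$ for which all the maps $F_i\to F_v$ starting at leaves are injective. This is a torsion pair satisfying (H1). We have $\Ext^1(S_i,F)=\operatorname{Coker}(F_i\to F_v)$, which equals $F_v$ for almost all leaves $i$ at $v$. A morphism in $\cF$ is determined by its components on $\Gamma_0$, so (H2) holds.

The subcategory \eqref{eq_N} is covariantly finite. By \eqref{eq_layers}, morphisms from an object of $\cH_{-3}$ to $\N$ only involve the objects $S_i[-1]$, and only finitely many of these receive a nonzero morphism. For $M\in\cH$ with a projective resolution $0\to P_1\to P_0\to M\to0$, the morphism $M\to P_1[1]$ is a left $\N$-approximation.
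\begin{enumerate}
\item Let $\Gamma_0$ be a single vertex $v$. Every $F\in\cF$ has a projective subobject $S_v^n$ with quotient $T\in\cT$. So $\Ext^1(T,F')\to\Ext^1(F,F')$ is surjective, and (H3) holds. Thus (b) holds and (a) fails.
\item Let $\Gamma_0$ be $v\to w$. Then $S_v,S_w\in\cF$ and $\Ext^1(S_v,S_w)\neq0$, while $\Hom(S_v,\cT)=0$. So (H3) fails. Thus (d) holds and (c) fails.
\end{enumerate}
Together with the previous example, (1) shows that neither the Serre functor nor the one-sided finiteness can be removed from Corollary~\ref{cor_serre}.
\end{example}

\begin{example}[Exact but not abelian]
Let $\D$ be the cluster category of type $A_2$, and let $\M$ be a cluster-tilting subcategory. Thus $\D(\M,\M[1])=0$ and $\cone(\M,\M)=\D$. The suspension permutes the five indecomposables of $\D$ transitively.

Let $\C$ be the category whose objects and morphisms are the eventually constant sequences $(X_i)_{i\ge0}$ and $(f_i)_{i\geq0}$ in $\D$. We write $f_\infty$ for the eventual value. With termwise triangles, $\C$ is triangulated, being an increasing union of finite powers of $\D$. Let $\N$ consist of the eventually zero sequences with $X_i\in\M[i]$ for all $i$. It is closed under extensions and retracts.

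Let $h\in\E_\N$. Testing (Lex) and (Rex) on objects concentrated in position $i$ shows that $h_i\in\E_{\M[i]}$. By Theorems~\ref{thm_exact} and~\ref{thm_embed}(3), $h_i$ factors through both $\M[i]$ and $\M[i+1]$. In particular, $\D(\M[i],h_\infty)=0$ for all large $i$, and transitivity gives $h_\infty=0$. Hence $h\in[\N]\cap[\N[1]]$, and (c) holds.

If $\overline e$ is epic in $\oC$, the morphism following $e$ in a triangle lies in $[\N]$, so $e_\infty$ is a retraction. Dually, $m_\infty$ is a section if $\overline m$ is monic. A nonzero morphism between non-isomorphic indecomposables of $\D$ is not a retraction followed by a section. The corresponding constant sequence therefore violates Theorem~\ref{thm_abelian}(ii), and (b) fails.
\end{example}

\end{document}
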